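\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{hyperref}
\usepackage{indentfirst}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumerate}

\allowdisplaybreaks

\newcommand\ceil[1]{\left\lceil#1\right\rceil}
\newcommand\floor[1]{\left\lfloor#1\right\rfloor}
\newcommand\eps{\varepsilon}
\newcommand\stage[1]{\medskip\noindent\textbf{#1}\par\nopagebreak\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\title{Sharp asymptotics for the distribution of colours in\\ rainbow $H$-free colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g(H,k)$ be the least $N$ such that, for all $n\geq N$, every way of prescribing the sizes of $k$ colour classes in $K_n$ is realised by an edge colouring with no rainbow copy of $H$. The case $g(k)=g(K_3,k)$ concerns Gallai colourings, and Wu and Yan showed that $g(k)$ has order $k^{3/2}/(\log k)^{1/2}$. We prove the asymptotic formula
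\[g(k)=\left(\frac{4}{3\sqrt3}+o(1)\right)\frac{k^{3/2}}{(\log k)^{1/2}}.\]

We also show that $g(H,k)$ satisfies this formula if and only if $H$ contains a cycle and no component of $H$ contains more than one. Finally, we find the order of $g(H,k)$ for every complete multipartite graph $H$ with a cycle. A new exponent appears here: $g(K_{2,t},k)=\Theta(k^{4/3})$ for each $t\geq4$.
\end{abstract}

\section{Introduction}
A subgraph of an edge-coloured complete graph is \emph{rainbow} if no colour is repeated on its edges, and a colouring is \emph{rainbow $H$-free} if no copy of the graph $H$ is rainbow. Rainbow $K_3$-free colourings are known as \emph{Gallai colourings}. The name is due to Gy\'arf\'as and Simonyi \cite{GS}, and refers to \cite{G}.

Call a sequence $(e_1,\dots,e_k)$ of non-negative integers \emph{$n$-good} if its sum is $\binom n2$. A colouring of $K_n$ \emph{realises} the sequence if each colour $j\in[k]$ appears on exactly $e_j$ edges. We study the following quantity of Wu and Yan \cite{WY}.

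\begin{definition}
For a graph $H$ and a positive integer $k$, let $g(H,k)$ be the least $N$ such that, whenever $n\geq N$, every $n$-good sequence of length $k$ is realised by a rainbow $H$-free colouring of $K_n$. We put $g(H,k)=\infty$ if there is no such $N$, and write $g(k)=g(K_3,k)$.
\end{definition}

The function $g(k)$ was introduced by Gy\'arf\'as, P\'alv\"olgyi, Patk\'os and Wales \cite{GPPW}, who placed it between $2k-2$ and $8k^2+1$. Feffer, Fu and Yan \cite{FFY} narrowed the range to $\Omega(k^{3/2}/\log k)\leq g(k)\leq O(k^{3/2})$. Its order was found by Yan \cite{Y} and by Wu and Yan \cite{WY}, and the latter paper also treats general $H$. Recall that the \emph{degeneracy} of $H$ is the largest minimum degree of a subgraph of $H$.

\begin{theorem}[\cite{WY}]\label{known}
We have $g(k)=\Theta(k^{3/2}/(\log k)^{1/2})$. For a fixed graph $H$ and large $k$, the quantity $g(H,k)$ is infinite if $H$ is a forest, is $\Theta(k)$ if $H$ has degeneracy at least $3$, and lies between $\Omega(k)$ and $O(k^{3/2}/(\log k)^{1/2})$ if $H$ has degeneracy $2$.
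\end{theorem}

The constants obtained for $g(k)$ in \cite{WY} are $1/10$ in the lower bound and $5\cdot10^6$ in the upper bound. Our first result closes this gap. All logarithms are natural, and we write
\[N(k)=\frac{4}{3\sqrt3}\cdot\frac{k^{3/2}}{(\log k)^{1/2}}.\]

\begin{theorem}\label{triangle}
$g(k)=(1+o(1))N(k)$.
\end{theorem}

The earlier lower bounds rest on Gallai's decomposition theorem, which is specific to triangles. As far as we know, no superlinear lower bound was known for $g(C_\ell,k)$ with $\ell\geq4$. Our argument does not use that theorem, and it identifies exactly which graphs behave like the triangle. A \emph{pseudoforest} is a graph in which each component has at most one cycle.

\begin{theorem}\label{pseudo}
Let $H$ be a fixed graph that contains a cycle.
\begin{enumerate}[(i)]
\item If $H$ is a pseudoforest, then $g(H,k)=(1+o(1))N(k)$. In particular, this holds for every cycle.
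\item Otherwise, $g(H,k)\leq(\sqrt{7/8}+o(1))N(k)$.
\end{enumerate}
\end{theorem}

Wu and Yan asked for the order of $g(H,k)$ for every $H$, and Theorem~\ref{known} leaves open the case of degeneracy 2. One might expect that only the two orders in that theorem occur. This turns out to be false.

\begin{theorem}\label{multi}
Let $H$ be a fixed complete multipartite graph that contains a cycle. Then
\[g(H,k)=\begin{cases}
\Theta(k^{3/2}/(\log k)^{1/2})&\text{if $H$ is $K_3$, $K_{2,2}$, $K_{1,1,2}$ or $K_{2,3}$,}\\
\Theta(k^{4/3})&\text{if $H=K_{1,1,t}$ with $t\geq3$, or $H=K_{2,t}$ with $t\geq4$,}\\
\Theta(k)&\text{otherwise.}
\end{cases}\]
\end{theorem}

The graphs in the last case have minimum degree at least 3, but linear growth also occurs in degeneracy 2.

\begin{theorem}\label{linear}
There is a graph $H$ with degeneracy $2$ such that $g(H,k)=\Theta(k)$.
\end{theorem}

So graphs of degeneracy 2 give at least three different orders. We do not determine the order for all such graphs, and that problem remains open.

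Section~\ref{prelim} collects some tools. Theorem~\ref{linear} and Theorem~\ref{multi} are proved in Section~\ref{lin} and Section~\ref{cm}. The upper bounds in Theorem~\ref{pseudo} are proved in Section~\ref{upper} and the lower bound in Section~\ref{lower}. Theorem~\ref{triangle} is the case $H=K_3$ of Theorem~\ref{pseudo}.

\section{Preliminaries}\label{prelim}
Our constructions colour the edges gradually. At any time, the \emph{budget} of colour $j$ is $e_j$ minus the number of edges that already have colour $j$. The budgets add up to the number of uncoloured edges. If we colour every edge and no budget becomes negative, then we have realised $(e_1,\dots,e_k)$. We use the following operations from \cite{FFY,WY}.

\begin{definition}
A \emph{step of size $t$} on an uncoloured complete graph $K_x$ splits off $t$ of its vertices, and gives one colour to all edges between them and the other $x-t$ vertices. Its \emph{cost} $t(x-t)$ must not exceed the budget of that colour. A step of size $1$ is \emph{simple}.
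\end{definition}

The first step that separates the vertices of a cycle gives the same colour to two of its edges. Hence a colouring produced by steps has no rainbow cycle.

If $x\geq2k$, then some budget is at least $\binom x2/k\geq x-1$, so a simple step on $K_x$ is possible. Vertices removed by initial simple steps lie in no rainbow subgraph of minimum degree at least 2. Therefore, if $H$ has minimum degree at least 2 and $n\geq2k$, then to prove $g(H,k)\leq n$ it is enough to consider $K_n$ itself.

As in \cite{FFY,WY}, our lower bounds use sequences with two types of term. The \emph{$(n,m,b)$-sequence} is the $n$-good sequence in which $m$ terms equal $b$ and the other $k-m$ terms are as equal as possible.

A colouring $c$ is \emph{$a$-bounded}, where $a\geq1$, if each colour appears at most $a$ times. Given a further parameter $b$, we call a colour \emph{rare} if it appears at most $b$ times, and we write $F$ for the graph formed by the edges with rare colours. We identify $F$ with its edge set. Each lower bound will come from an upper bound on $|F|$, proved with the next two lemmas.

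\begin{lemma}\label{palette}
Suppose each vertex $w$ of a coloured complete graph is given two sets $\Gamma(w),\Gamma'(w)$ of at most $R$ colours, and that each colour in these sets appears at most $a$ times. Let $u,v$ be independent random vertices that take each value with probability at most $\pi,\pi'$ respectively. Then
\[\mathbb P\big(u\neq v\text{ and }c(uv)\in\Gamma(u)\cap\Gamma'(v)\big)\leq R\sqrt{2a\pi\pi'}.\]
In particular, for vertex sets $X,Y$, at most $R\sqrt{2a|X||Y|}$ pairs $(u,v)\in X\times Y$ have this property.
\end{lemma}
\begin{proof}
Let $p_\gamma=\mathbb P(\gamma\in\Gamma(u))$ and $p'_\gamma=\mathbb P(\gamma\in\Gamma'(v))$. The colour $\gamma$ contributes at most
\[\min\{2a\pi\pi',p_\gamma p'_\gamma\}\leq\sqrt{2a\pi\pi'}\cdot\frac{p_\gamma+p'_\gamma}2\]
to the probability. Both $\sum_\gamma p_\gamma$ and $\sum_\gamma p'_\gamma$ are at most $R$.
\end{proof}

The second lemma is a standard sampling argument, similar to \cite[Lemma 3.1]{WY}.

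\begin{lemma}\label{heavy}
Let $h\geq3$, and consider an $a$-bounded colouring with no rainbow $K_h$. Every set $X$ of at least $h^2\sqrt a$ vertices has a vertex incident with at least $|X|/h^3$ edges of one colour inside $X$.
\end{lemma}
\begin{proof}
Suppose not, let $x=|X|\geq9$, and embed $K_h$ in $X$ uniformly at random. There are fewer than $h^3/2$ pairs of adjacent edges, and each is monochromatic with probability at most $(x/h^3-1)/(x-2)\leq1/h^3$. There are fewer than $h^4/8$ pairs of disjoint edges, and each is monochromatic with probability at most $a/\binom{x-2}2\leq4a/x^2\leq4/h^4$. So some embedding is rainbow, a contradiction.
\end{proof}

\section{A graph with linear growth}\label{lin}
Start with a $K_{2,4}$ with parts $\{u,w\}$ and $\{z_1,\dots,z_4\}$, and give each pair $\{z_i,z_j\}$ four new common neighbours. The resulting graph $H$ has degeneracy 2 and minimum degree 2.

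\begin{proof}[Proof of Theorem \ref{linear}]
By Theorem~\ref{known}, it suffices to show that $g(H,k)\leq2k$. Split the vertices of $K_{2k}$ into sets $A,B$ of size $k$. Colour the edges inside $A$ and inside $B$ by simple steps. This is possible because the $k^2$ edges between $A$ and $B$ are still uncoloured, so some budget is always at least $k$.

The remaining edges form $k$ stars of size $k$ with centres in $A$. We colour each star with at most two colours, as in Walker's alias method \cite{W}. Suppose that $i$ stars remain and that a list of $i$ colours holds the whole budget $ik$. If $i=1$ we are done. Otherwise, one listed colour has budget at most $k$ and another has budget at least $k$. Exhaust the first on a star, complete the star with the second, and delete the first from the list.

Suppose there is a rainbow copy of $H$. It has no cycle inside $A$ or inside $B$, and each of its vertices in $A$ has at most two neighbours in $B$. So two of its vertices in $A$ have at most three common neighbours, and hence at most one $z_i$ lies in $A$. Then $u$ and $w$ have three neighbours in $B$, so $u,w\in B$. This gives a $4$-cycle of the copy inside $B$, a contradiction.
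\end{proof}

\section{Complete multipartite graphs}\label{cm}
The graph $K_{1,1,t}$ contains $K_{2,t}$. Also, a rainbow $K_{2,t+1}$ yields a rainbow $K_{1,1,t}$: add the edge inside the part of size 2, and discard a vertex of the other part so as to remove any repetition of its colour. Therefore
\begin{equation}\label{chain}
g(k)\geq g(K_{2,2},k)\geq g(K_{1,1,2},k)\geq g(K_{2,3},k)\geq g(K_{1,1,3},k)\geq g(K_{2,4},k)\geq\cdots.
\end{equation}
We need one upper bound and two lower bounds in this chain. We start with the upper bound.

\begin{lemma}\label{book}
For all large $k$, we have $g(K_{1,1,3},k)\leq\ceil{20k^{4/3}}$.
\end{lemma}
\begin{proof}
Let $n=\ceil{20k^{4/3}}$ and $a=\ceil{40k^{5/3}}$, and take the vertex set $\{0,\dots,n-1\}$. We partition the edges into cells, and then give each cell a single colour.

\stage{Step 1: The cells}

Choose $I$ with $2k\leq2^I<4k$. For $0\leq i\leq I$, the $k$ even numbers in $[2ik,2(i+1)k)$ are the \emph{centres} of level $i$. Divide them into at most $5(i+1)k^2/a$ \emph{blocks} of consecutive centres, each of size at most $a/(2(i+1)k)$. Assign to each block $B$ of level $i$ a set $L(B)$ of $2^{I-i}$ even numbers in $[n/2,n)$, called \emph{leaves}. The sets $L(B)$ can be chosen disjoint, since their total size is at most
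\[\sum_{i\geq0}\frac{5(i+1)k^2}{a}\cdot\frac{4k}{2^i}=\frac{80k^3}a\leq2k^{4/3}.\]
Note that every centre is smaller than every leaf.

An edge between a block $B$ and $L(B)$ is a \emph{star edge}, and is \emph{owned} by its centre. Every other edge is a \emph{main edge}, and is owned by its larger end. A cell consists of one of the following:
\begin{itemize}
\item the main edges owned by the centres in one block;
\item the star edges owned by one centre;
\item the main edges owned by one vertex that is not a centre.
\end{itemize}

\stage{Step 2: Every sequence can be realised}

There are $o(k)$ cells of the first kind, each of size at most $a$. We colour these first. During this time the total budget exceeds $ka$, so a suitable colour always exists.

We colour the other cells in decreasing order of size. Suppose the current cell has size $y\geq1$. It is enough to show that the smaller cells of the last two kinds have total size at least $k(y-1)$, as then some budget is at least $y$. This is trivial for $y=1$. If $2^j<y\leq2^{j+1}$ with $0\leq j\leq I$, then the star cells of sizes $1,2,\dots,2^j$ contribute $k(2^{j+1}-1)\geq k(y-1)$. If $y>2^{I+1}\geq4k$, then each odd $v<y$ owns a cell of size $v$, and these contribute $\floor{y/2}^2\geq k(y-1)$.

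\stage{Step 3: There is no rainbow $K_{1,1,3}$}

Suppose there is one, formed by an edge $uw$ with $u>w$ and three common neighbours, which we call pages. We consider only edges of this copy. Each vertex owns at most one main edge and at most one star edge, and the centres in a block own at most one main edge in total.

Let $S$ consist of the edges owned by $u$ and the star edge owned by $w$, if there is one. Then $uw\in S$ and $|S|\leq3$. Call a page \emph{special} if it meets no edge of $S$. At least one page is special.

Let $z$ be a special page, so that $z$ owns $zu$. If $zu$ is a main edge, then $z>u>w$, and $zw$ is a second main edge owned by $z$. So $zu$ is a star edge, and $zw$ is a main edge. Thus $u\in L(B)$ for some block $B$, and every special page lies in $B$ and is joined to $w$ by a main edge. It follows that at most one special page is larger than $w$, and at most one is smaller.

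Hence some page is not special, and $|S|\geq2$. The leaf $u$ owns at most one edge, so $|S|=2$ and $w$ is a centre. There are then two special pages, one on each side of $w$, which forces $w\in B$. But now the centres in $B$ own two main edges, a contradiction.
\end{proof}

Both lower bounds come from the next lemma. Its implied constants depend only on $t$.

\begin{lemma}\label{k2t}
Let $t\geq2$ and $\sqrt a\leq b\leq a$. In every $a$-bounded rainbow $K_{2,t}$-free colouring of $K_n$,
\[|F|=O\big(b^2+a\log n+n\sqrt b+\sqrt{abn}\big).\]
If $t=3$ and $b^{3/2}\log n\leq a$, then the term $\sqrt{abn}$ can be omitted.
\end{lemma}
\begin{proof}
Let $h=t+2$. We will use the fact that if a family of pairs of colours has no $R$ disjoint members, then some set of at most $2R$ colours meets every member.

\stage{Step 1: The graph $F$ has maximum degree $O(b)$}

Let $U$ be the neighbourhood of a vertex $v$ in $F$, and let $d=|U|$. For $w\in U$, consider the pairs $\{c(zv),c(zw)\}$ with $z\in U\setminus\{w\}$ and $c(zv)\neq c(zw)$. No $t$ of them are disjoint, so some set $\Gamma(w)$ of at most $2t$ colours meets them all.

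Consider ordered pairs $(w,z)$ of distinct vertices in $U$. Since $c(zv)$ is rare, at most $bd$ of them have $c(zw)=c(zv)$, and at most $2tbd$ have $c(zv)\in\Gamma(w)$. All others have $c(zw)\in\Gamma(w)$. So all but $2(2t+1)bd$ ordered pairs have $c(zw)\in\Gamma(w)\cap\Gamma(z)$. Lemma~\ref{palette} gives $d(d-1)\leq2(2t+1)bd+2t\sqrt{2a}\,d$, and hence $d=O(b)$.

\stage{Step 2: Ordering the vertices}

Let $x_0$ be the power of 2 with $20h^3b\leq x_0<40h^3b$. Applying Lemma~\ref{heavy} repeatedly, label the vertices $n,n-1,\dots,1$ so that each $z\geq x_0$ has a colour $\mu(z)$ on at least $z/h^3$ of its edges to smaller vertices.

A \emph{scale} is a power of 2 in $[x_0,n]$. For a scale $y$, let $X_y=\{z:z<2y\}$ and $V_y=\{z:y\leq z<2y\}$. Call $z\in X_y$ \emph{$y$-heavy} if some colour $\mu_y(z)$ appears on at least $y/(10h^3)$ edges from $z$ to $X_y$. Such a colour is not rare. Every $z\in V_y$ is $y$-heavy, and for these vertices we choose $\mu_y(z)=\mu(z)$. We have the following two properties.
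\begin{enumerate}[(P1)]
\item Each colour equals $\mu_y(z)$ for only $O(a/y)$ vertices $z$.
\item For every vertex $v$ there is a set $\Gamma_y(v)$ of $O(1)$ colours that meets $\{c(vz),\mu_y(z)\}$ whenever $z\neq v$ is $y$-heavy and $c(vz)\neq\mu_y(z)$.
\end{enumerate}
The first holds because the colouring is $a$-bounded. For the second, suppose that $20h^3t$ such vertices $z$ give disjoint pairs. By averaging, some $w\in X_y$ satisfies $c(wz)=\mu_y(z)$ for $t$ of them. Then $w\neq v$, and these $t$ vertices form a rainbow $K_{2,t}$ with $v$ and $w$.

\stage{Step 3: The general bound}

By Step 1, only $O(b^2)$ edges of $F$ have an end below $x_0$. Write every other edge of $F$ as $pq$, where $p<q$, $p\in V_x$ and $q\in V_y$. By (P1), for each $y$ there are $O(a)$ such edges with $\mu(q)\in\Gamma_y(p)$. Discard these $O(a\log n)$ edges. By (P2), the rest satisfy $c(pq)\in\Gamma_y(p)$.

By Lemma~\ref{palette} applied to the rare colours, for each pair of scales $x\leq y$ there are $O(\sqrt{bxy})$ remaining edges with $c(pq)\in\Gamma_x(q)$. Discard these $O(n\sqrt b)$ edges too, and let $F'$ be what is left. By (P2), every edge of $F'$ satisfies
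\begin{equation}\label{left}
c(pq)\in\Gamma_y(p)\qquad\text{and}\qquad\mu(p)\in\Gamma_x(q).
\end{equation}
For given $x$ and $y$, there are $O(xb)$ such edges by Step 1, and $O(ya/x)$ by (P1). The sum of $\min\{xb,ya/x\}$ over all scales $x$ is $O(\sqrt{aby})$. Summing over $y$ gives $|F'|=O(\sqrt{abn})$.

\stage{Step 4: The case $t=3$}

Fix a scale $y$. It suffices to show that $O(a+y\sqrt b)$ edges $pq\in F'$ have $q\in V_y$. If $p$ is $y$-heavy, then (P2) and \eqref{left} give $\mu_y(p)\in\Gamma_y(q)$ or $c(pq)\in\Gamma_y(p)\cap\Gamma_y(q)$. By (P1) and Lemma~\ref{palette}, this accounts for $O(a+y\sqrt b)$ edges.

Let $E$ be the set of the remaining edges, for which $p$ is not $y$-heavy and so $p\notin V_y$. Each $p$ lies in $O(b)$ edges of $E$. By \eqref{left} and (P1), each $q$ lies in $\sum_xO(a/x)=O(a/b)$ of them. Let $\Gamma^*(v)=\bigcup_x\Gamma_x(v)$, which has size $O(\log n)$.

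Suppose $E\neq\emptyset$, and choose $pq,p'q'\in E$ independently and uniformly. Each event below has probability $O(a/|E|)$, and so does its mirror image with the two edges exchanged.
\begin{enumerate}[(a)]
\item $p=p'$ or $c(pq)=c(p'q')$. Given $p'q'$, this holds for $O(b)$ edges $pq$.
\item $\mu(q)\in\Gamma_y(q')\cup\{\mu(q')\}$. Given $q'$, there are $O(a/y)$ such $q$, each in $O(b)$ edges.
\item $c(pp')=\mu(q)$. Given $p'$, each $p\in X_y$ allows $O(a/y)$ choices of $q$.
\item $\mu(p)\in\Gamma_x(p')$, where $p\in V_x$. Given $p'$, there are $O(a/b)$ such $p$, each in $O(b)$ edges.
\item $c(qq')\in\Gamma_y(q)\cap\Gamma_y(q')$. Lemma~\ref{palette} bounds the probability by $O(a^{3/2}/(b|E|))$.
\item $c(pp')$ is rare and lies in $\Gamma^*(p)\cap\Gamma^*(p')$. Lemma~\ref{palette} gives $O(b^{3/2}\log n/|E|)$.
\end{enumerate}
If $|E|/a$ exceeds a suitable constant, we can choose the two edges so that none of these events or their mirror images occurs. Then $p,q,p',q'$ are distinct. By (P2), (d) and (f), the colour $c(pp')$ is not rare. By (P2), (b) and (e), we have $c(qq')\in\{\mu(q),\mu(q')\}$, and by symmetry we may assume $c(qq')=\mu(q')$. Hence the five colours
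\[c(pq),\quad c(p'q'),\quad c(pp'),\quad c(qq'),\quad\mu(q)\]
are distinct. At least $y/h^3$ vertices $z\in X_y$ have $c(qz)=\mu(q)$. As $p'$ is not $y$-heavy, fewer than $y/(2h^3)$ of them are joined to $p'$ in one of the five colours. Choose such a $z\notin\{p,p',q'\}$ for which $c(p'z)$ is a sixth colour. Then $\{q,p'\}$ and $\{p,q',z\}$ are the parts of a rainbow $K_{2,3}$. This contradiction shows that $|E|=O(a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{multi}]
Let $\theta>0$ be a small constant, let $k$ be large, and set $m=\floor{k/2}$ and $b=\floor{\theta k}$. For each $n$ chosen below, a colouring that realises the $(n,m,b)$-sequence is $a$-bounded with $a=\ceil{n^2/k}$, and has $|F|\geq mb=(\theta/2+o(1))k^2$.

For $K_{2,t}$ take $n=\floor{\theta k^{4/3}}$, and for $K_{2,3}$ take $n=\floor{\theta k^{3/2}/(\log k)^{1/2}}$. If the colouring has no rainbow copy of the graph in question, then the corresponding part of Lemma~\ref{k2t} gives $|F|=O(\theta^2k^2)+o(k^2)$. This is impossible when $\theta$ is small in terms of $t$. Thus
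\[g(K_{2,t},k)=\Omega(k^{4/3})\qquad\text{and}\qquad g(K_{2,3},k)=\Omega(k^{3/2}/(\log k)^{1/2}).\]
Together with \eqref{chain}, Lemma~\ref{book} and Theorem~\ref{known}, this proves the first two cases. Every other complete multipartite graph with a cycle has minimum degree at least 3, so Theorem~\ref{known} applies to it.
\end{proof}

\section{Graphs containing a cycle}\label{upper}
The upper bounds in Theorem~\ref{pseudo} follow from the next result by letting $\eps$ tend to $0$, since $N(k)^2=16k^3/(27\log k)$.

\begin{theorem}\label{construct}
Let $\rho\in\{1,7/8\}$ and $0<\eps<1$. If $k$ is large and $n^2\geq(16\rho/27+\eps)k^3/\log k$, then every $n$-good sequence of length $k$ is realised by a colouring that has no rainbow cycle when $\rho=1$, and in which every rainbow subgraph is a pseudoforest when $\rho=7/8$.
\end{theorem}

We repeatedly split small complete graphs off one \emph{main} complete graph, whose current order is denoted by $x$. The number $\sigma$ of edges inside the graphs split off is the \emph{cushion}, so the total budget is $\binom x2+\sigma$. The use of a cushion goes back to \cite{FFY}. The use of a second, smaller cushion to colour the first comes from \cite{Y,WY}, and our Stages 1 and 5 follow those papers.

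In \cite{WY}, the main graph is finished with a cushion of about $k^2/2$. We show that about $m^2/2$ is enough, where $m$ counts only the colours with small budgets. We also extract asymptotically the largest possible cushion from the other $k-m$ colours. The plan is as follows.
\begin{itemize}
\item Stages 1 and 2 build the cushion.
\item Stage 3 exhausts almost all the large colours exactly. It uses pairs of stars with a prescribed total size, a device that also appears in \cite{GPPW}.
\item Stages 4 and 5 finish the main graph and the graphs split off.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{construct}]
After some simple steps, we may assume that $n$ is the least integer satisfying the hypothesis. Call colour $j$ \emph{low} if $e_j<30k$ and \emph{high} otherwise, and let $m$ be the number of low colours. Set
\[\lambda=\log k,\quad\eta=\frac\eps{100},\quad a=\ceil{\frac{2\rho m^2+\eps k^2/4}{\lambda}},\quad q=\floor{\frac{\eps k}{20}},\quad q_0=\ceil{k^\eta}.\]
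Then $\eps k^2/(4\lambda)\leq a\leq3k^2/\lambda$. Since $m^2(k-m)\leq4k^3/27$, we have
\[\sum_{j\text{ high}}\floor{\frac{e_j-30k}a}\geq\frac{\binom n2-30k^2-(k-m)a}{a}\geq\frac{(\eps/4-o(1))k^3/\lambda}{3k^2/\lambda}\geq q.\]
We can therefore set aside a \emph{deposit} of $30k$ from the budget of each high colour, and in addition $q$ \emph{parcels} of size $a$, each taken from a single high colour. Number the parcels $1,\dots,q$. All budget that is not set aside is \emph{free}. Since $qa\leq3\eps k^3/(20\lambda)$, the free budget initially totals at least $n^2/4$.

\stage{Stage 1: The small cushion}

Let $s=\ceil{k^{1/2-\eta/8}}$. Perform $k$ steps of size $s$ on the main graph, paying from free budget. Each costs at most $sn$, and $ks=o(n)$. So the free budget stays above $k\cdot sn$, and each step is possible. The cushion is now
\[\sigma_0=k\binom s2=(1/2+o(1))k^{2-\eta/4}.\]

\stage{Stage 2: The large cushion}

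For $q_0<i\leq q$, let
\[x_i=\frac{\sqrt{2ia}}{1-\eta}\qquad\text{and}\qquad t_i=\floor{(1-\eta)\sqrt{\frac a{2i}}}\leq k^{1-\eta/2}.\]
For $i=q,q-1,\dots,q_0+1$ in turn, do the following. While $x>x_i$, perform simple steps paid from free budget. Then perform a step of size $t_i$ paid from parcel $i$, and make the rest of that parcel free.

We check that this is possible. The cushion never exceeds $\sigma_0+\sum_it_i^2/2=O(k^2)$. As long as parcels $1,\dots,q_0$ are untouched, we have $\binom x2+\sigma\geq q_0a\geq\eps k^{2+\eta}/(4\lambda)$, and so
\begin{equation}\label{big}
x\geq k^{1+\eta/3}.
\end{equation}
While $x>x_i$ in round $i$, the free budget is at least
\[\binom x2-ia-30k^2\geq\binom x2-\frac{(1-\eta)^2x^2}2-30k^2\geq kx,\]
so a simple step can be paid for. Once $x\leq x_i$, the step of size $t_i$ costs at most $t_ix_i\leq a$.

Every $t_i$ is at least $t_q$, which tends to infinity with $k$. Also $\log(q/q_0)=(1-\eta-o(1))\lambda$. Hence the cushion at the end of this stage satisfies
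\begin{align*}
\sigma\geq\sum_{i=q_0+1}^q\binom{t_i}2&=(1-o(1))(1-\eta)^2\,\frac a4\log\frac q{q_0}\\
&\geq(1-4\eta)\left(\frac{\rho m^2}2+\frac{\eps k^2}{16}\right)\geq\frac{\rho m^2}2+\frac{\eps k^2}{25}.
\end{align*}
It does not change in Stages 3 and 4. Writing $M=m+q_0$, we obtain
\begin{equation}\label{cushion}
\sigma\geq\frac{\rho M^2}2+\frac{\eps k^2}{30}.
\end{equation}

\stage{Stage 3: Exhausting the high colours}

Let $J$ be the set of high colours that supplied none of the parcels $1,\dots,q_0$. At most $M$ colours lie outside $J$. Perform simple steps on the main graph, paid from free budget, for as long as possible. When this ends, \eqref{big} still holds, and the budget $r_j$ of each $j\in J$ satisfies $30k\leq r_j<30k+x$.

There are at least $r_j/6-1\geq2k$ disjoint pairs of distinct integers in $[r_j/3,2r_j/3]$ with sum $r_j$, and this interval is contained in $[10k,x-1]$. So we can greedily \emph{reserve} one such pair for each $j\in J$, with no integer reserved twice.

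From now on we ignore deposits and parcels. Perform simple steps with costs $y=x-1,x-2,\dots,10k$. If $y$ is reserved for $j$, use colour $j$. If $y$ is not reserved, then the colours in $J$ have total budget at most $2ky$ at that time. The other colours then have total budget at least $\binom{y+1}2-2ky\geq ky$, and we use one of them. At the end, every colour in $J$ has budget $0$.

\stage{Stage 4: Finishing the main graph}

Continue with simple steps for as long as possible, and let $Y$ be the vertex set of the main graph when we stop. Suppose that $x=|Y|\geq2$. Then $x\leq10k$, every budget is less than $x$, and at most $M$ budgets are positive. By \eqref{cushion}, the total budget is at least
\begin{equation}\label{total}
\frac{x^2}2+\frac{\rho M^2}2+\frac{\eps k^2}{40}.
\end{equation}
If $\rho=1$, this exceeds $Mx$, which is impossible. So $|Y|=1$ in that case.

Let $\rho=7/8$, and let $p$ be the number of colours with budget at least $3x/4$. The total budget is at most $px/4+3Mx/4$. The quadratic form $x^2/3-3Mx/4+7M^2/16$ is positive definite, so \eqref{total} gives $px/4\geq x^2/6+\eps k^2/40$. Hence $p\geq2x/3+2$.

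Split $Y$ into sets $Y_1,Y_2$ of sizes $\ceil{x/2},\floor{x/2}$. Direct all edges between them towards $Y_2$, and orient the edges inside each $Y_i$ so that all out-degrees within $Y_i$ are at most $|Y_i|/2$. The total out-degree is then at most $3x/4$ for vertices in $Y_1$, and at most $x/4$ for vertices in $Y_2$. Assign a separate one of the $p$ colours to each vertex of $Y_1$, and to each group of up to three vertices of $Y_2$. This needs at most $2x/3+2$ colours. Give each edge inside $Y$ the colour of its tail.

\stage{Stage 5: Colouring the graphs split off}

The graphs split off in Stage 2 have at most $k^{1-\eta/2}$ vertices each. While those from Stage 1 are uncoloured, the total budget is at least $\sigma_0\geq k\cdot k^{1-\eta/2}$. So we can colour the former by simple steps.

For the $k$ graphs from Stage 1, always perform a simple step on a largest one. If it has $y+1\geq2$ vertices, then the others have at least $y$. The total budget is then at least $k\binom y2+y>k(y-1)$, so the step is possible. This completes the colouring.

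\medskip

All edges not inside $Y$ were coloured by steps. Consider a cycle, or a path with both ends in $Y$, that is not contained in $Y$. The first step that separates its vertices gives the same colour to two of its edges, so it is not rainbow. When $\rho=1$, it follows that there is no rainbow cycle.

When $\rho=7/8$, suppose that a connected rainbow subgraph has two distinct cycles. These cycles, together with a possibly trivial path joining them, lie inside $Y$ and form a graph with more edges than vertices. Two of its edges have the same tail and hence the same colour, a contradiction.
\end{proof}

\section{The triangle and other pseudoforests}\label{lower}
It remains to prove the lower bound in Theorem~\ref{pseudo}(i). The next theorem shows that, up to small errors, rare colours can fill only a cushion like the one built in Section~\ref{upper} and one complete graph on $b$ vertices.

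\begin{theorem}\label{rare}
Let $H$ be a pseudoforest that contains a cycle, and let $0<\eps\leq1/2$. There is a constant $C$ such that, if $b$ is an integer with $C\sqrt a\leq b\leq n$, then every $a$-bounded rainbow $H$-free colouring of $K_n$ satisfies
\[|F|\leq(1+6\eps)\left(\frac{b^2}2+\frac a2\log\frac nb\right)+C(a+n+b\sqrt a).\]
\end{theorem}
\begin{proof}
Let $V=V(K_n)$, $h=|V(H)|$, $\beta=\eps^2/10$ and $\delta=\beta/(10h^3)$. Take $C$ large in terms of $h$ and $\eps$, so that in particular $5h^2\sqrt a\leq\delta b/2$.

\stage{Step 1: Reduction to a single cycle}

As in \cite[Section 2]{WY}, we grow rainbow trees from vertices that see many colours. For a vertex set $X$, let $X^0=X$, and let $X^{i+1}$ consist of the vertices of $X^i$ that see more than $3h$ colours on their edges to $X^i$. Applying Lemma~\ref{palette} to $X^i\setminus X^{i+1}$ gives $|X^i\setminus X^{i+1}|\leq3h\sqrt{2a}+1\leq5h\sqrt a$. Therefore
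\begin{equation}\label{core}
|X\setminus X^h|\leq5h^2\sqrt a.
\end{equation}
The definition also gives the following extension property.
\begin{itemize}
\item[($*$)] Given $v\in X^{i+1}$, at most $2h$ colours and at most $h$ vertices, there is an edge from $v$ to $X^i$ that avoids these colours and whose other end avoids these vertices.
\end{itemize}

Try to choose rainbow copies of the cycles of $H$ inside $V^h$, one after another, with disjoint vertex sets and disjoint colour sets. Suppose this succeeds. Place a root of each tree component of $H$ at an unused vertex of $V^h$. By ($*$), we can then embed the remaining vertices greedily, placing those at distance $i$ from a cycle or root in $V^{h-i}$. This gives a rainbow copy of $H$.

So the attempt fails. Thus there are a length $3\leq\ell\leq h$, a set $W$ of at most $h$ colours, and a set $V'$ obtained from $V^h$ by deleting at most $h$ vertices, such that every rainbow $\ell$-cycle in $V'$ uses a colour of $W$.

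A vertex of $V^i\setminus V^{i+1}$ sends at most $3hb$ edges of $F$ to $V^i$. Let $F_0$ be the set of edges of $F$ that lie inside $V'$ and have a colour outside $W$. By \eqref{core},
\begin{equation}\label{loss}
|F\setminus F_0|\leq15h^3b\sqrt a+hn+ha.
\end{equation}

\stage{Step 2: Finding a dominating colour}

The following claim is an approximate form of the defining property of Gallai colourings.

\begin{claim}\label{approx}
Let $u,v\in V'$ be distinct, let $\gamma=c(uv)\notin W$, and let $\alpha\notin W\cup\{\gamma\}$. Then all but at most $5h^2\sqrt a$ of the vertices $w\in V'$ with $c(uw)=\alpha$ satisfy $c(vw)\in W\cup\{\alpha,\gamma\}$.
\end{claim}
\begin{proof}
Let $S$ be the set of exceptions. If $|S|>5h^2\sqrt a$, then by \eqref{core} there is some $w\in S^h$. By ($*$), there is a rainbow path in $S$ with $\ell-3$ edges that starts at $w$ and avoids the colours in $W\cup\{\alpha,\gamma,c(vw)\}$. Let $w'$ be its other end, where $w'=w$ if $\ell=3$. Adding the edges $w'u$, $uv$ and $vw$ gives a rainbow $\ell$-cycle in $V'$ that avoids $W$, a contradiction.
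\end{proof}

Let $X\subseteq V'$ have size $x>b$, and write $d_\alpha(v)$ for the number of edges of colour $\alpha$ from $v$ to $X$. Call $X$ \emph{clean} if $\sum_{\alpha\in W}d_\alpha(v)\leq\delta x$ for every $v\in X$. Note that $5h^2\sqrt a\leq\delta x/2$, and hence $a\leq\delta^2x^2/(100h^4)$.

\begin{claim}\label{dominate}
If $X$ is clean, then $d_\alpha(u)\geq(1-\beta)x$ for some $u\in X$ and some colour $\alpha$.
\end{claim}
\begin{proof}
First, no vertex of $X$ has degree greater than $\delta x$ in two different colours $\alpha,\gamma$. Otherwise $\alpha,\gamma\notin W$, and by Claim~\ref{approx} at least $\delta^2x^2/2>(h+2)a$ edges between the two corresponding neighbourhoods have colours in $W\cup\{\alpha,\gamma\}$.

Choose $u\in X$ and $\alpha$ so that $\Delta=d_\alpha(u)$ is as large as possible, and let $S$ be the $\alpha$-neighbourhood of $u$ in $X$. Lemma~\ref{heavy} gives $\Delta\geq x/h^3>4\delta x$, so $\alpha\notin W$. Suppose that $\Delta<(1-\beta)x$, and let
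\[Y=\{v\in X\setminus(S\cup\{u\}):c(uv)\notin W\text{ and }d_\alpha(v)\leq\delta x\}.\]
Then $|Y|\geq\beta x-1-\delta x-2a/(\delta x)\geq\beta x/2$. By Claim~\ref{approx}, each $v\in Y$ sends at least $\Delta-3\delta x>\delta x$ edges of colour $c(uv)$ to $S$.

By Lemma~\ref{heavy}, some $v\in Y$ sends at least $\beta x/(2h^3)=5\delta x$ edges of one colour to $Y$. By the first paragraph, this colour is $c(uv)$. So the degree of $v$ in that colour is at least $\Delta+2\delta x$, contrary to the choice of $\Delta$.
\end{proof}

\stage{Step 3: Counting the rare edges}

Start with $X=V'$. While $x=|X|>(1+\eps)b$, we delete vertices from $X$ according to the three cases below, and count the edges of $F_0$ that are lost.

\medskip
\textbf{Case 1.} $X$ is not clean.

Delete a vertex with more than $\delta x$ edges in $X$ whose colours lie in $W$. This loses at most $x$ edges of $F_0$. At most $ha$ edges have colours in $W$, so the total loss in this case is at most $ha/\delta$.

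\medskip
If $X$ is clean, take $u$ and $\alpha$ from Claim~\ref{dominate}. Since $(1-\beta)x>\max\{b,\delta x\}$, the colour $\alpha$ is neither rare nor in $W$. For any edge $vv'\in F_0$ inside $X$, the colour $c(vv')$ appears at most $b$ times. So Claim~\ref{approx} and cleanness give
\begin{equation}\label{inherit}
d_\alpha(v')\geq d_\alpha(v)-b-\beta x.
\end{equation}

\textbf{Case 2.} $X$ is clean and $x<b/\beta$.

Delete $u$. By \eqref{inherit}, each $F_0$-neighbour $v'$ of $u$ in $X$ has
\[d_\alpha(v')\geq\left(1-2\beta-\frac1{1+\eps}\right)x\geq\frac{\eps b}2.\]
So there are at most $4a/(\eps b)$ such neighbours. This case occurs at most $b/\beta$ times, and its total loss is at most $4a/(\eps\beta)$.

\medskip
\textbf{Case 3.} $X$ is clean and $x\geq b/\beta$.

Let $I=\ceil{1/\eps}$, and for $1\leq i\leq I+1$ let
\[T_i=\{v\in X:d_\alpha(v)\geq(1-2i\beta)x\}.\]
These sets are nested and contain $u$. By \eqref{inherit}, all $F_0$-neighbours of $T_i$ in $X$ lie in $T_{i+1}$.

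Each vertex of $T_{I+1}$ has $\alpha$-degree at least $(1-\eps/2)x$, so $|T_{I+1}|\leq4a/x\leq\eps x/2$. Each of them therefore has at least $(1-\eps)x$ edges of colour $\alpha$ that leave $T_{I+1}$. This improves the bound to
\[|T_{I+1}|\leq\tau:=\frac a{(1-\eps)x}.\]
Choose $i\in[I]$ with $|T_{i+1}\setminus T_i|\leq\eps\tau$, and delete $T_i$. The number of edges of $F_0$ lost is at most
\[\binom{|T_i|}2+|T_i|\eps\tau\leq|T_i|\left(\frac12+\eps\right)\tau\leq(1+6\eps)\frac a2\cdot\frac{|T_i|}x.\]
More than $b$ vertices remain after the deletion, and $|T_i|/x\leq\sum_{y=x-|T_i|+1}^x1/y$. Hence the total loss in this case is at most
\[(1+6\eps)\frac a2\sum_{y=b+1}^n\frac1y\leq(1+6\eps)\frac a2\log\frac nb.\]

When the process stops, $X$ spans at most $(1+\eps)^2b^2/2\leq(1+6\eps)b^2/2$ edges. Adding the three losses and \eqref{loss} proves the theorem.
\end{proof}

We can now complete the proofs of the main results.

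\begin{proof}[Proof of Theorem \ref{pseudo} and Theorem \ref{triangle}]
The upper bounds follow from Theorem~\ref{construct}. For the lower bound, let $H$ be a pseudoforest that contains a cycle, and fix $0<\theta<1$. For large $k$, set
\[n=\floor{(1-\theta)N(k)},\qquad m=b=\floor{\frac{2k}3},\qquad a=\ceil{\frac{\binom n2}{k-m}}=\left(\frac89+o(1)\right)\frac{(1-\theta)^2k^2}{\log k}.\]
Suppose that a rainbow $H$-free colouring realises the $(n,m,b)$-sequence. It is $a$-bounded and has $|F|\geq mb=(4/9+o(1))k^2$.

On the other hand, $\sqrt a=o(b)$ and $\log(n/b)=(1/2+o(1))\log k$. So for each fixed $0<\eps\leq1/2$, Theorem~\ref{rare} gives
\[|F|\leq(1+6\eps)\left(\frac29+\frac29(1-\theta)^2\right)k^2+o(k^2).\]
This is a contradiction when $\eps$ is small in terms of $\theta$. Hence $g(H,k)>(1-\theta)N(k)$ for all large $k$. As $\theta$ was arbitrary, Theorem~\ref{pseudo} follows, and taking $H=K_3$ gives Theorem~\ref{triangle}.
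\end{proof}

\end{document}
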